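\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[Sharp bounds in the polynomial Schur theorem]{A short proof of sharp bounds in the polynomial Schur theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Liu and Pach proved two nearly optimal bounds on monochromatic solutions of $x+y=p(z)$ in $2$-colorings, where $p\in\mathbb{Z}[z]$ has degree $d\geq 2$, has a positive leading coefficient and takes an even value. We give one short, elementary and self-contained argument which proves both bounds, in the following sharp forms.
\begin{itemize}
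\item Every $2$-coloring of $[n,(\frac12+o(1))p(\lceil \frac12 p(n)\rceil)]$ has a monochromatic solution.
\item Every $2$-coloring of $[n]$ has $\Omega(n^{2/d^2})$ monochromatic solutions.
\end{itemize}
This saves a factor of $2$ in the first bound and a factor of $n^{o(1)}$ in the second.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in arithmetic Ramsey theory is to decide which equations can be solved inside a color class, however the positive integers are colored. An equation is called \emph{$r$-Ramsey} if it has infinitely many monochromatic solutions under every $r$-coloring of $\mathbb{N}$. By Schur's theorem~\cite{Schur}, the equation $x+y=z$ has this property for every $r$.

For non-linear equations, the number of colors can matter. Csikv\'ari, Gyarmati and S\'ark\"ozy~\cite{CGS} found that $x+y=z^2$ fails to be $16$-Ramsey. Green and Lindqvist~\cite{GL} showed that it already fails for three colors, and proved by Fourier analysis that it is $2$-Ramsey. An elementary proof of the latter fact is due to Pach~\cite{P}. Liu, Pach and S\'andor~\cite{LPS} then treated every $p\in\mathbb{Z}[z]$ of positive degree with a positive leading coefficient: $x+y=p(z)$ is $2$-Ramsey exactly when $p$ is \emph{non-odd}, that is, when some value of $p$ is even.

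For such a non-odd polynomial of degree $d\geq 2$, there are two quantities to estimate.
\begin{itemize}
\item[(1)] The largest integer $f(n)$ for which some $2$-coloring of $[n,f(n)]$ is free of monochromatic solutions.
\item[(2)] The minimum number $g(n)$ of monochromatic solutions in a $2$-coloring of $[n]$.
\end{itemize}
Colorings by intervals bound each of them from one side; see~\cite{KLP,LPS,P}. For (1), put $n^*=\lceil p(n)/2\rceil$ and give different colors to $[n,n^*-1]$ and $[n^*,\lceil p(n^*)/2\rceil-1]$. For large $n$, any $x,y,z$ in the same block satisfy $x+y<p(z)$, so $f(n)\geq \frac12p(n^*)-1$. For (2), let $a$ and $b$ be the least positive integers with $p(a)>2n$ and $p(b)>2a$, and let $[b,a-1]$ be one of the color classes. Every monochromatic solution has $z<b$, and has $\min\{x,y\}<b$ or $x=y=a$. Hence $g(n)=O(b^2)=O(n^{2/d^2})$.

In the other direction, it was shown in~\cite{LPS} that $f(n)\leq n^{d^3+o(1)}$ and $g(n)\geq n^{2/d^3-o(1)}$. The correct exponents were found by Kim, Liu and Pach.

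\begin{theorem}[Kim--Liu--Pach~\cite{KLP}]\label{thm: KLP}
For every non-odd $p\in\mathbb{Z}[z]$ of degree $d\geq2$ with a positive leading coefficient, we have $f(n)\leq p(\lceil \frac12p(n)\rceil)$ for all large $n$, and $g(n)\geq n^{2/d^2-o(1)}$.
\end{theorem}

Their proof of the bound on $g(n)$ starts from a place where the color changes, and splits according to whether another change follows soon after. One case is a result of~\cite{LPS}, which rests on Kneser's theorem and on counting roots of polynomial congruences. The other is handled by an induction over nested pairs of intervals, in which paths are routed through grid digraphs. The bound on $f(n)$ uses a further argument with sumsets.

We give a proof that needs none of these ingredients and quotes no earlier result. Both bounds come from the same lemma, and both come out sharp.

\begin{theorem}\label{thm: existence}
Suppose that $p\in\mathbb{Z}[z]$ is non-odd, has degree $d\geq 2$ and has a positive leading coefficient. For every $\eps>0$ and all sufficiently large $n$, every $2$-coloring of
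$$\Big[n,\ \big(\tfrac12+\eps\big)\,p\big(\lceil \tfrac12p(n)\rceil\big)\Big]$$
has a monochromatic solution of $x+y=p(z)$.
\end{theorem}

Thus $f(n)=(\frac12+o(1))p(n^*)$. For instance, $f(n)=(\frac18+o(1))n^4$ when $p(z)=z^2$. The next theorem shows that $g(n)=\Theta(n^{2/d^2})$.

\begin{theorem}\label{thm: counting}
Suppose that $p\in\mathbb{Z}[z]$ is non-odd, has degree $d\geq 2$ and has a positive leading coefficient. There is $c>0$ such that for all sufficiently large $n$, every $2$-coloring of $[n]$ has at least $cn^{2/d^2}$ monochromatic solutions of $x+y=p(z)$.
\end{theorem}

\section{Preliminaries}

For real $a$ and $b$, the \emph{interval} $[a,b]$ is the set of integers $x$ with $a\leq x\leq b$, and its \emph{length} is its number of elements. We put $[n]=[1,n]$. Colorings take values in $\{-1,+1\}$, and solutions are counted as ordered triples $(x,y,z)$. As in~\cite{LPS}, a \emph{switch} of a coloring $\phi$ is a number $k$ with $\phi(k)\neq\phi(k+1)$.

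From now on, $p$ is a fixed non-odd polynomial of degree $d\geq 2$ with leading coefficient $a_d>0$. Implied constants, and the meaning of `sufficiently large', depend only on $p$ and on $\eps$ where it is present. In particular, a quantity which is $O(R)$ vanishes when $R=0$. We write
$$m(k):=p(k+1)-p(k)=(1+o(1))\,da_dk^{d-1}\qquad\text{and}\qquad D:=d!\,a_d.$$
Both $p(k)$ and $m(k)$ are positive and increasing for large $k$.

Let $q$ be the greatest common divisor of all the differences $p(z)-p(z')$ with $z,z'\in\mathbb{Z}$. Choose an even value $2u$ of $p$ and put $U:=u+q\mathbb{Z}$. Every value of $p$ is congruent to $2u$ modulo $q$, so
\begin{equation}\label{eq: U}
p(z)-x\in U\quad\text{for all } x\in U \text{ and } z\in\mathbb{Z}.
\end{equation}
This is the only use of the assumption that $p$ is non-odd.

The following observation goes back to Pach~\cite{P}. It underlies the monotonicity lemma of~\cite{LPS} and the bad pairs of~\cite{KLP}.

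\begin{lemma}\label{lem: step}
Suppose that $\phi(a)>\phi(b)$ and $\phi(x)>\phi(x')$, where $x'=x+p(b)-p(a)$. If $y=p(a)-x$ lies in the domain of $\phi$, then $(x,y,a)$ or $(x',y,b)$ is a monochromatic solution.
\end{lemma}
\begin{proof}
Both triples are solutions. The first is monochromatic if $\phi(y)=+1$, and the second is monochromatic if $\phi(y)=-1$.
\end{proof}

\subsection{Proof ideas}

Suppose that $\phi(k)=+1$, $\phi(k+1)=-1$, and that there are $R$ monochromatic solutions. Call $p(b)-p(a)$ a step if $a$ and $b$ are close to $k$ and $\phi(a)>\phi(b)$. By Lemma~\ref{lem: step}, adding a given step lowers the color in at most $R$ places.

We show that, whatever the coloring near $k$ is, a bounded set of steps generates every multiple of $q$ beyond $\eps p(k)$ under addition. If $R$ is small, then at least about half of the elements of $U$ around $p(k+1)/2$ have color $+1$. Moving them upwards along steps, we find that every interval of length $m(k)$ well inside $[p(k)/2,p(k)]$ has only $O(R)$ elements of $U$ with color $-1$. This is the key lemma. It rules out a switch of the opposite type a little below $k$, and so gives an interval $A$ of color $+1$ and length $\Omega(k)$. For most $x\in A\cap U$ and $z\in A$, the number $p(z)-x$ then has color $+1$ too, which gives many solutions.

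The idea of chaining steps is taken from~\cite{KLP}, as are the use of finite differences to build the chains and the addition of an offset to make coefficients non-negative. Playing two nearby switches against each other is an idea of~\cite{LPS}. The simplification comes from three new points. First, Lemma~\ref{lem: combination} is exact, has boundedly many generators and allows arbitrary signs, so all switches can be treated alike. Second, the chains that we compare are translates of one another, so they are automatically disjoint. Third, for $d\geq 3$ an estimate on a symmetric difference gains the second factor of $k$ without any induction.

\subsection{Writing large numbers as non-negative combinations}

For $j\in[d]$ and $t\in\mathbb{N}$, recall that the finite difference
$$\Delta_t^jp(k):=\sum_{i=0}^{j}(-1)^{j-i}\binom{j}{i}p(k+it)$$
is a polynomial in $k$ with leading term $\frac{d!}{(d-j)!}a_dt^jk^{d-j}$. In particular, $\Delta_1^dp(k)=D$.

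\begin{lemma}\label{lem: combination}
For every $\eps>0$ there is an integer $H\geq d$ such that the following holds for all sufficiently large $k$ and all $\sigma_1,\dots,\sigma_H\in\{-1,+1\}$. Let $m=m(k)$ and
$$w_0:=m,\qquad w_i:=2im+\sigma_i\big(p(k+i)-p(k)\big)\quad\text{for } i\in[H].$$
Then each $w_i$ is a multiple of $q$ in $[m,4Hm]$, and every multiple $T$ of $q$ with $T\geq\eps p(k)$ is a combination of $w_0,\dots,w_H$ with non-negative integer coefficients.
\end{lemma}
\begin{proof}
Put $C=2^{d+2}dD$, fix an integer $h\geq 8d^2C/\eps$ and let $H=\max\{D,dh^{d-1}\}$. All the $w_i$ are multiples of $q$. For $i\in[H]$ we have $p(k+i)-p(k)=(i+o(1))m$, with no error for $i=1$, so $m\leq w_i\leq 4im$. Let $S$ be the set of combinations of $w_0,\dots,w_H$ with non-negative integer coefficients.

The coefficients in a finite difference add up to zero. So for $j\in[d]$ and $t\leq h^{d-1}$ we have, with suitable signs,
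\begin{equation}\label{eq: difference}
\Delta_t^jp(k)=\sum_{i=1}^{j}\pm\binom{j}{i}\big(w_{it}-2it\,w_0\big).
\end{equation}
Collecting the negative terms gives $s\in S$ with $s+\Delta_t^jp(k)\in S$ and $s\leq 2^d\cdot 4dtm$. We apply this to the following positive multiples of $D$:
$$\delta_j:=D\cdot\Delta^j_{h^{j-1}}p(k)\quad\text{for } j\in[d],\qquad \delta_{d+1}:=\Delta_1^dp(k)=D.$$
We have $\delta_1=Dm\in S$, and for each $j\in[2,d+1]$ we obtain a number $s_j$ with
$$s_j\in S,\qquad s_j+\delta_j\in S\qquad\text{and}\qquad s_j\leq Ch^{j-1}m.$$
Let $\ell_j=\lfloor\delta_{j-1}/\delta_j\rfloor$. Comparing leading terms shows that $\ell_j\leq 2k/h^{2(j-1)}$ for $j\in[2,d]$. The same bound holds for $j=d+1$, as $\ell_{d+1}$ does not depend on $k$. Since $km\leq 2dp(k)$, we get
$$s^*:=\sum_{j=2}^{d+1}\ell_js_j\leq\frac{2dCkm}{h}\leq\frac{\eps}{2}\,p(k).$$

Let $Q$ be a non-negative multiple of $D$. Dividing with remainder by $\delta_1,\dots,\delta_{d+1}$ in turn, we write $Q=\sum_{j=1}^{d+1}c_j\delta_j$ with integers $c_j\geq0$ such that $c_j\leq\ell_j$ for $j\geq2$. Therefore
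\begin{equation}\label{eq: offset}
s^*+Q=c_1\delta_1+\sum_{j=2}^{d+1}\big(c_j(s_j+\delta_j)+(\ell_j-c_j)s_j\big)\in S.
\end{equation}

It remains to adjust the residue modulo $D$. The image of $S$ in the finite group $\mathbb{Z}_D$ is closed under addition, so it is a subgroup. It contains $p(k+i)-p(k)=\sigma_i(w_i-2iw_0)$ for every $i\in[D]$. As $p$ has period $D$ modulo $D$, it contains all the differences $p(z)-p(z')$, and hence all multiples of $q$. Thus some $s\in S$ satisfies $s\equiv T-s^*\pmod D$. By reducing the coefficients of $s$ modulo $D$, we may assume that $s=O(m)$, and so $s\leq\eps p(k)/2$. Now \eqref{eq: offset} with $Q=T-s^*-s$ gives $T-s\in S$, whence $T\in S$.
\end{proof}

\section{Counting monochromatic solutions}

\subsection{Solutions forced by a single switch}

The key lemma says that a switch $k$ imposes its own color on almost all elements of $U$ in a long interval above $p(k)/2$.

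\begin{lemma}\label{lem: key}
Let $0<\eps\leq\frac1{10}$, let $k$ be sufficiently large, let $P=p(k)$ and let $(\frac12+2\eps)P\leq N\leq P$. Suppose that $k$ is a switch of a $2$-coloring $\phi$ of $[k,N]$ with at most $R$ monochromatic solutions. Put
$$I:=\big[(\tfrac12+\eps)P,\ N-\eps P\big]\qquad\text{and}\qquad Y:=\{y\in I\cap U:\ \phi(y)\neq\phi(k)\}.$$
Then the following hold.
\begin{enumerate}[label={\rm (K\arabic*)}]
\item\label{K1} Every interval of length at most $m(k)$ contains $O(R)$ elements of $Y$.
\item\label{K2} For $v=\Delta_1^{d-1}p(k)$, there are $O(R)$ elements $y\in Y$ with $y-v\notin Y$.
\end{enumerate}
\end{lemma}

We prove this in Section~\ref{sec: key}. First we derive the statement from which both theorems follow.

\begin{lemma}\label{lem: switch}
Let $0<\eps\leq\frac1{10}$ and let $k$ be sufficiently large. If $k$ is a switch of a $2$-coloring $\phi$ of $[k/2,(\frac12+5\eps)p(k)]$, then $\phi$ has $\Omega(k)$ monochromatic solutions. If $d\geq3$, then it has $\Omega(k^2)$ of them.
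\end{lemma}
\begin{proof}
Let $R$ be the number of monochromatic solutions and let $P=p(k)$. By symmetry, assume that $\phi(k)=+1$. Let $I$ and $Y$ be as in Lemma~\ref{lem: key} with $N=(\frac12+5\eps)P$, so that $I=[(\frac12+\eps)P,(\frac12+4\eps)P]$. The set
$$A:=\big\{z\in[k/2,k]:\ (\tfrac12+3\eps)P\leq p(z)\leq(\tfrac12+4\eps)P\big\}$$
is an interval of length $\Omega(k)$, because $p(z)/P=(z/k)^d+o(1)$ on $[k/2,k]$.

\medskip
\noindent{\bf Case 1. Some element of $A$ has color $-1$.}
Let $k'$ be the largest number below $k$ with color $-1$. Then $k'$ is a switch, $k'\geq k/2$ and $(\frac12+3\eps)P\leq p(k')\leq P$. So Lemma~\ref{lem: key} also applies to $k'$, with $(\frac12+3\eps)P$ in place of $N$. The resulting interval $I'$, like $I$, contains $[(\frac12+\eps)P,(\frac12+2\eps)P]$. Choose an interval $W\subseteq I\cap I'$ of length $m(k')\leq m(k)$. By \ref{K1} for $k$, the set $W\cap U$ has $O(R)$ elements of color $-1$. By \ref{K1} for $k'$, it has $O(R)$ elements of color $+1$. Hence $R=\Omega(|W\cap U|)=\Omega(k^{d-1})$, which gives both assertions.

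\medskip
\noindent{\bf Case 2. Every element of $A$ has color $+1$.}
Consider the $\Omega(k^2)$ pairs $(x,z)\in(A\cap U)\times A$. For each of them, $p(z)-x$ lies in $I\cap U$ by \eqref{eq: U}. Therefore
\begin{equation}\label{eq: dichotomy}
(x,\,p(z)-x,\,z)\text{ is a monochromatic solution, or } p(z)-x\in Y.
\end{equation}
For a fixed $z$, the numbers $p(z)-x$ lie in an interval of length $k\leq m(k)$. So \eqref{eq: dichotomy} and \ref{K1} give $|A\cap U|=O(R)$, that is, $R=\Omega(k)$.

Now let $d\geq3$. Put $v=\Delta_1^{d-1}p(k)=(D+o(1))k$ and $t=\lfloor k^2/(2v)\rfloor=\Omega(k)$. To each pair $(x,z)$ we attach the progression
$$\{p(z)-x-jv:\ 0\leq j<t\}.$$
These progressions are pairwise disjoint. Indeed, as $1\leq x\leq k<v$, the numbers $x+jv$ are distinct and lie in $[1,k^2/2]$, while consecutive values of $p$ on $A$ differ by at least $(\frac34-o(1))k^2$.

Since $I$ is covered by $O(k)$ intervals of length $m(k)$, \ref{K1} gives $|Y|=O(kR)$. Thus at most $|Y|/t=O(R)$ of the progressions are contained in $Y$. Every other progression with $p(z)-x\in Y$ contains some $y\in Y$ with $y-v\notin Y$, so there are $O(R)$ of these by \ref{K2}. Finally, at most $R$ pairs have $p(z)-x\notin Y$, by \eqref{eq: dichotomy}. So there are $O(R)$ pairs in all, and $R=\Omega(k^2)$.
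\end{proof}

\subsection{Putting things together}

When $d\geq3$, it only remains to find a switch. When $d=2$, a small switch needs one more application of Lemma~\ref{lem: step}, which we adapt from Case~2 of~\cite[Lemma~3.6]{KLP}.

\begin{proof}[Proof of Theorem~\ref{thm: counting}]
Let $K$ and $L$ be the largest integers with $p(K)\leq n$ and $p(L)\leq K$, so that $K=\Theta(n^{1/d})$ and $L=\Theta(n^{1/d^2})$. Lemma~\ref{lem: switch} with $\eps=\frac1{10}$ applies to every switch in $[L,K]$.

\medskip
\noindent{\bf Case 1.} $d\geq3$.
A switch in $[L,K]$ gives $\Omega(L^2)$ monochromatic solutions. If there is no such switch, then $[L,K]$ is monochromatic, and the triples $(x,p(L)-x,L)$ with $x\in[L,p(L)-L]$ are $\Omega(L^d)$ monochromatic solutions.

\medskip
\noindent{\bf Case 2.} $d=2$.
We need $\Omega(K)$ solutions. Put $\eta=1/(50a_2)$. A switch in $[\eta K,K]$ provides them, so we may assume that all of $[\eta K,K]$ has color $-1$. Each $z\in[L/2,L]$ satisfies $K/5\leq p(z)\leq K$. If such a $z$ has color $-1$, then every $x\in[\eta K,p(z)-\eta K]$ gives a monochromatic solution $(x,p(z)-x,z)$, and we are done. So we may also assume that all of $[L/2,L]$ has color $+1$.

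Let $k$ be the least switch with $k\geq L$, and let $m=m(k)=(2a_2+o(1))k$. Then $k<\eta K$, all of $[k/2,k]$ has color $+1$, and $\phi(k+1)=-1$. Moreover,
$$16m\leq K<p(k+1)\leq km.$$
Consider the numbers $a=k+1-i$ with $i\in[\frac{K}{8m},\frac{K}{4m}]$. There are at least $\frac{K}{16m}$ of them, and they lie in $[3k/4,k]$. Consecutive values of $p$ on $[3k/4,k+1]$ differ by at least $2m/3$ and at most $m$, so
$$K/12\leq p(k+1)-p(a)\leq K/4.$$
Hence for every $x\in[k/2,k]$, the number $x+p(k+1)-p(a)$ lies in $[\eta K,K]$ and has color $-1$. Lemma~\ref{lem: step} with $b=k+1$ gives a monochromatic solution whose second entry is $p(a)-x$. As $2m/3>k$, different pairs $(x,a)$ give different second entries. We obtain at least $\frac k2\cdot\frac{K}{16m}=\Omega(K)$ solutions.
\end{proof}

\subsection{Proof of the key lemma, Lemma~\ref{lem: key}}\label{sec: key}

By symmetry, assume that $\phi(k)=+1$ and $\phi(k+1)=-1$, and write $m=m(k)$. Take $H$ and $w_0,\dots,w_H$ from Lemma~\ref{lem: combination}, applied with $\eps/2$ in place of $\eps$ and with $\sigma_i=-\phi(k+i)$. Let
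$$B:=\big\{x\in[P/2,\,N-\eps P]:\ \phi(x)>\phi(x+w_i)\text{ for some } i\in[0,H]\big\}.$$

\begin{claim}\label{cl: B}
$|B|=O(R)$.
\end{claim}
\begin{proof}
By a \emph{step} we mean a number $p(b)-p(a)$, possibly negative, with $a,b\in[k,k+H]$ and $\phi(a)>\phi(b)$. The number $w_0=m$ is a step, and for $i\in[H]$ we have
$$w_i=\begin{cases}
2im+\big(p(k+i)-p(k)\big)&\text{if }\phi(k+i)=-1,\\
(2i-1)m+\big(p(k+1)-p(k+i)\big)&\text{if }\phi(k+i)=+1.
\end{cases}$$
So for each $i$ we can fix an expression $w_i=e_1+\dots+e_r$ as a sum of $r\leq 2H+1$ steps.

Let $x\in[P/2,N-\eps P]$ and put $x_j=x+e_1+\dots+e_j$ for $j\in[0,r]$. Every step has size $O(m)=o(P)$, and $(\frac12+2\eps)P\leq N\leq P$. Hence all the numbers $x_j$ and $p(a)-x_j$ with $a\in[k,k+H]$ lie in $[\eps P/2,N]$, where $\phi$ is defined. If $\phi(x)>\phi(x+w_i)$, then $\phi(x_{j-1})>\phi(x_j)$ for some $j$. Writing $e_j=p(b)-p(a)$, we get from Lemma~\ref{lem: step} a monochromatic solution whose second entry is $p(a)-x_{j-1}$. For fixed $i$ and $j$, this entry determines $x$. Thus $|B|\leq(H+1)(2H+1)R$.
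\end{proof}

We now prove \ref{K1}. Let $M=\{x\in U:\ P/2<x<P/2+m\}$, and let $X$ be the set of elements of $M$ with color $+1$. By \eqref{eq: U} and $p(k+1)=P+m$, the map $x\mapsto p(k+1)-x$ permutes $M$. If neither $x\in M$ nor its image is in $X$, then $(x,p(k+1)-x,k+1)$ is a monochromatic solution. Therefore
\begin{equation}\label{eq: middle}
2|X|+R\geq|M|\geq\frac{m}{2q}.
\end{equation}

Let $Y'$ be the part of $Y$ inside some interval of length at most $m$. The differences $y-x$ with $x\in X$ and $y\in Y'$ take at most $2m$ values. Fix one such value $T$. It is a multiple of $q$, and $T\geq\eps P-m\geq\eps P/2$. By Lemma~\ref{lem: combination}, there are numbers $0=t_0<t_1<\dots<t_r=T$ whose consecutive differences all belong to $\{w_0,\dots,w_H\}$. If $x\in X$ and $x+T\in Y'$, then the chain
$$x+t_0,\quad x+t_1,\quad\dots,\quad x+t_r$$
stays in $[P/2,N-\eps P]$ and leads from color $+1$ to color $-1$, so it meets $B$. The chains of different $x\in X$ are disjoint, because any two of the $t_j$ differ by at least $m$ while any two elements of $X$ differ by less than $m$. So at most $|B|$ pairs in $X\times Y'$ have difference $T$. Summing over $T$ gives $|X||Y'|\leq 2m|B|$. With \eqref{eq: middle} and $|Y'|\leq m$, this yields
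$$\frac{m}{2q}\,|Y'|\leq 2|X||Y'|+R|Y'|\leq m\big(4|B|+R\big).$$
Now \ref{K1} follows from Claim~\ref{cl: B}.

To prove \ref{K2}, define for each integer $w$
$$\nu(w):=|\{y\in Y:\ y-w\notin Y\}|=\tfrac12\,|Y\,\triangle\,(Y+w)|.$$
The second expression shows that $\nu(-w)=\nu(w)$ and $\nu(w+w')\leq\nu(w)+\nu(w')$. Suppose that $y\in Y$ and $y-w_i\notin Y$. Then either $y$ is among the first $w_i\leq4Hm$ elements of $I$, or $y-w_i$ lies in $I\cap U$, has color $+1$, and so belongs to $B$. By \ref{K1} and Claim~\ref{cl: B}, we get $\nu(w_i)=O(R)$ for every $i\in[0,H]$. By \eqref{eq: difference}, the number $v=\Delta_1^{d-1}p(k)$ is a sum of $O(1)$ terms of the form $\pm w_i$. Hence $\nu(v)=O(R)$, which is \ref{K2}. \qed

\section{Proof of Theorem~\ref{thm: existence}}

We may assume that $\eps\leq\frac12$. Let $n^*=\lceil p(n)/2\rceil$ and let $\phi$ be a $2$-coloring of $[n,(\frac12+\eps)p(n^*)]$. If $\phi$ is constant on $[n,n^*]$, then $(p(n)-n^*,n^*,n)$ is a monochromatic solution. So suppose that $[n,n^*-1]$ contains a switch, and let $k$ be the largest one.

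\medskip
\noindent{\bf Case 1.} $k\geq2n$.
The domain of $\phi$ contains $[k/2,(\frac12+\eps)p(k)]$. Lemma~\ref{lem: switch}, with $\eps/5$ in place of $\eps$, gives a monochromatic solution.

\medskip
\noindent{\bf Case 2.} $k<2n$.
Here we argue as at the end of~\cite[Section~4]{KLP}. Since $k+m(k)=O(n^{d-1})$, we have $k<k+m(k)\leq n^*$. By the choice of $k$, the number $k+m(k)$ has the same color as $k+1$. The number $y=p(k)-k$ lies in $[n,p(2n)]$, so it is colored, and it has the color of either $k$ or $k+1$. Accordingly, $(k,y,k)$ or $(k+m(k),y,k+1)$ is a monochromatic solution. \qed

\end{document}
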